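\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Small faces of Poisson hyperplane tessellations\\ with arbitrary directional distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}{{\bf r}}
\newcommand{\bj}{{\bf j}}
\newcommand{\sh}{{\mathfrak s}}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
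\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study the typical $k$-face of a stationary Poisson hyperplane tessellation, conditioned to have small size, with no assumption on the directional distribution beyond non-degeneracy. Its shape has a limit distribution for every size functional if and only if some $k$-faces of the tessellation are simplices. For a class of size functionals containing all intrinsic volumes, the limit distribution always exists. We determine it, together with the exact asymptotics of the probability of small size. These results extend theorems of Bonnet and of Schneider. We also prove a lower bound for the speed of convergence that was conjectured by Bonnet.
\end{abstract}

\section{Introduction}\label{sec1}

The faces of the tessellation generated by a stationary Poisson hyperplane process in $\R^d$ come in many shapes, and it is natural to ask how a condition on the size of a face affects its shape. For large cells this is D.G. Kendall's problem. It was solved in the isotropic planar case by Kovalenko \cite{Kov97}, and later in higher dimensions, for general directional distributions and for lower-dimensional faces; see \cite{HRS04,HS07,HS10}. A general reference for these tessellations is the monograph \cite{HS24}.

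For small cells, the known results depend on special assumptions. Miles \cite{Mil95} argued heuristically that small cells of an isotropic line tessellation are triangles. Beermann, Redenbach and Th\"ale \cite{BRT14} treated line processes with two directions and found that parallelograms of small area degenerate, while those of small perimeter do not. Bonnet \cite{Bon18} asked, for general directional distributions $\varphi$ and size functionals $\Sigma$, whether small cells minimize the number of facets, and what the limit distribution of their shape is. He answered both questions if $\Sigma$ is comparable to the circumradius, or if $\varphi$ is absolutely continuous. He also showed that atoms of $\varphi$ can prevent cells of small inradius from having the minimal number of facets. Schneider \cite{Sch18} extended the theorem for absolutely continuous $\varphi$ to the typical $k$-face $Z^{(k)}$ and to all $\varphi$ which are {\em subspace-free}, that is, vanish on great subspheres, and he suggested that this assumption is optimal. It excludes, for example, every process with finitely many directions.

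Here we allow every non-degenerate $\varphi$. Let $n_q$ be the least number of facets that a $q$-face of the tessellation can have, and let $\ell$ be the largest dimension in which simplices occur as faces. We show that the shape of $Z^{(k)}$, given $\Sigma(Z^{(k)})<a$, converges in distribution as $a\to0$ for {\em every} size functional if and only if $k\le\ell$. For $k\ge2$, the limit is concentrated on $k$-simplices for every size functional if and only if $\varphi$ is subspace-free. In this sense Schneider's assumption is indeed optimal. For the intrinsic volumes $V_m$, however, his conclusion holds whenever $k\le\ell$, a condition which is obviously necessary.

If $k>\ell$, a small face can collapse at several different rates in different directions. Nevertheless, for a class of `regular' size functionals, the shape and the number of facets have a joint limit distribution for all $\varphi$ and $k$. This class includes the intrinsic volumes, for which we obtain
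$$ \bP\big(V_m(Z^{(k)})<a\big)\sim C\,a^{\kappa}\Big(\log\frac1a\Big)^{\beta-1},\qquad \kappa=\min_{k-m<q\le k}\frac{n_q-q}{q-k+m}\qquad(1\le m\le k),$$
with $0<C<\infty$ and a combinatorially defined integer $\beta\ge1$. For the volume of the typical cell, $\kappa=1/\ell$, and $\beta$ is the number of irreducible direct factors of the tessellation that have $\ell$-simplices as faces. It turns out that cells of small volume need not minimize the number of facets.

The proofs in \cite{Sch18} rest on a representation of the typical face by means of its inball, which goes back to Miles and Calka (see \cite[Thm.~10.4.6]{SW08}). For general $\varphi$ the inball is not unique. We pass to the polytope formed by the centers of all inballs, and iterate. This construction, in Section \ref{sec3}, is related to Matheron's invariance of Poisson polyhedra under erosion \cite{Mat75} and to Reay's decomposition of positive bases \cite{Rea65}. It leads to a representation valid for all $\varphi$, Theorem \ref{T1} in Section \ref{sec4}, whose combinatorics is studied in Section \ref{sec5}. The limit theorems are Theorem \ref{T2} in Section \ref{sec6} and Theorem \ref{T3} in Section \ref{sec7}. Theorem \ref{T4} in Section \ref{sec8} proves Bonnet's conjecture on cells with small inradius.

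\section{Preliminaries}\label{sec2}

Let $d\ge2$ and $k\in\{1,\dots,d\}$. We write $o$ for the origin of $\R^d$ and $\R_+=(0,\infty)$. For a linear subspace $L$, its unit ball is $B(L)$, and $\cdot\,|L$ is the orthogonal projection to $L$. The space $\K$ of nonempty compact convex sets carries the Hausdorff metric, and $h(K,\cdot)$ is the support function of $K\in\K$. For $(u,\tau)\in S^{d-1}\times\R$, let
$$H(u,\tau)=\{x:\langle x,u\rangle=\tau\},\qquad H^-(u,\tau)=\{x:\langle x,u\rangle\le\tau\}.$$
We call $(u,\tau)$ and $(-u,-\tau)$ the two {\em orientations} of $H(u,\tau)$.

Let $\widehat X$ be a stationary Poisson hyperplane process with intensity measure
$$\widehat\gamma\int_{S^{d-1}}\int_\R\one\{H(u,\tau)\in\cdot\}\,\D\tau\,\varphi(\D u).$$
Here $\varphi$ is an even probability measure, and our only assumption is non-degeneracy: $\supp\varphi$ spans $\R^d$. We choose the unit of length so that $2\widehat\gamma=1$. Then $K\in\K$ is missed by $\widehat X$ with probability $e^{-\Phi(K)}$, where $\Phi(K)=\int h(K,u)\,\varphi(\D u)$. By non-degeneracy, there is $c_0>0$ with
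\begin{equation}\label{phi}
\Phi(K)\ge c_0\diam K,\qquad\mbox{and hence}\qquad 2c_0\le\Phi(B(L))\le1\quad\mbox{for }L\ne\{o\}.
\end{equation}
The Mecke formula \cite[Cor.~3.2.3]{SW08} takes the form
\begin{equation}\label{mecke}
\bE\sum f\big((u_i,\tau_i)_{i\le n},\widehat X\setminus\{H_1,\dots,H_n\}\big)=\int\int_{\R^n}\bE f\big((u_i,\tau_i)_{i\le n},\widehat X\big)\,\D\tau\,\varphi^n(\D\bu)
\end{equation}
for measurable $f\ge0$. The sum extends over all $n$-tuples of distinct hyperplanes $H_i\in\widehat X$ and all their orientations $(u_i,\tau_i)$.

Let $X^{(k)}$ be the process of $k$-faces of the induced tessellation, $\gamma^{(k)}\in\R_+$ its intensity, and $Z^{(k)}$ the typical $k$-face. For translation invariant measurable $f\ge0$ and any center function $z$,
\begin{equation}\label{typ}
\gamma^{(k)}\,\bE f(Z^{(k)})=\bE\sum_{F\in X^{(k)}}f(F)\one\{z(F)\in[0,1]^d\};
\end{equation}
see \cite[Sections 4.1, 4.2, 10.3]{SW08}. With $f_{q-1}$ denoting the number of facets of a $q$-polytope, we put
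$$n_q=\min\{n:\bP(f_{q-1}(Z^{(q)})=n)>0\},\qquad \ell=\max\{q:n_q=q+1\}.$$

If $K\in\K$ is not a point, its {\em shape} is $\sh(K)=(K-{\rm st}(K))/\Phi(K)$, where ${\rm st}$ is the Steiner point. The map $\sh$ is continuous, and its range $\cS$ is compact. (In \cite{Sch18} the incenter is used. For simplices the two notions of shape determine each other.)

As in \cite{Sch18}, a {\em size functional} is a continuous function $\Sigma$ on $\K$ which is increasing under inclusion, homogeneous of degree one and positive on $k$-dimensional sets. We always assume translation invariance. By compactness,
$$c_\Sigma:=\min_{\dim L=k}\Sigma(B(L))>0.$$
Examples are $V_m^{1/m}$ for $1\le m\le k$. Another one is $\inr K$, defined as the maximum, over all $k$-dimensional subspaces $L$, of the inradius of $K|L$ in $L$. This is a Lipschitz function of $K$. Since projections do not increase distances, it is the usual inradius if $\dim K=k$.

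\section{Iterated inballs}\label{sec3}

Let $F=F_0$ be a $k$-polytope. Suppose that $F_{i-1}$ has been defined, and let $L_{i-1}$ be the linear subspace parallel to $\aff F_{i-1}$. If $L_{i-1}\neq\{o\}$, let $r_i>0$ be the inradius of $F_{i-1}$ in its affine hull, and let
$$F_i=\{x:x+r_iB(L_{i-1})\subset F_{i-1}\}.$$
This is a nonempty polytope, and $\dim F_i<\dim F_{i-1}$ by the maximality of $r_i$. After $s\le k$ steps we arrive at a point $z(F)$. The map $z$ commutes with translations and dilatations, and it is measurable, being a semialgebraic function of the vertices. We use it as center function. By induction,
\begin{equation}\label{Fi}
F_i=\{x\in\aff F:x+E_i\subset F\},\qquad E_i:=r_1B(L_0)+\dots+r_iB(L_{i-1}).
\end{equation}
The following notion will describe the normals of the hyperplanes that meet $z(F)+E_s$.

\begin{definition}
A {\em type} is a sequence $\bj=(j_1,\dots,j_s)$ of positive integers with sum $k$. We put $J_i=j_1+\dots+j_i$. A {\em configuration} of type $\bj$ is a tuple $\bu=(C_0,C_1,\dots,C_s)$ of $d+s$ unit vectors, divided into blocks, such that the following holds, with $L_i:=(C_0\cup\dots\cup C_i)^\perp$. The block $C_0$ consists of $d-k$ linearly independent vectors. For $i\ge1$, the space $M_i:=L_{i-1}\cap L_i^\perp$ has dimension $j_i$, and $C_i$ consists of $j_i+1$ vectors whose projections to $L_{i-1}$ positively span $M_i$.
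\end{definition}

We denote the set of these configurations by ${\sf C}_\bj$. Note that $L_s=\{o\}$ and that $L_0$ is the orthogonal sum of $M_1,\dots,M_s$. For $i\geq1$, the vectors $u|L_{i-1}$, $u\in C_i$, are nonzero, and up to a factor they satisfy exactly one linear relation,
\begin{equation}\label{rel}
\sum_{u\in C_i}\lambda_u\,u|L_{i-1}=o,\qquad\mbox{where all }\lambda_u>0.
\end{equation}
For $\br\in[0,\infty)^s$ we put
$$E=E(\bu,\br)=\sum_{i=1}^sr_iB(L_{i-1}),\qquad\mbox{so that}\qquad h(E,v)=\sum_{i=1}^sr_i\|v|L_{i-1}\|.$$

\begin{lemma}\label{L1}
For each configuration $\bu$, the linear map
\begin{equation}\label{map}
\R^d\times\R^s\to\R^{d+s},\qquad(z,\br)\mapsto(\tau_u)_{u\in\bu},\quad \tau_u=\langle z,u\rangle+\sum_{i=1}^sr_i\|u|L_{i-1}\|,
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
Let $(z,\br)$ be in the kernel. The block $C_0$ gives $z\in L_0$. If $z\in L_{i-1}$ and $r_1=\dots=r_{i-1}=0$, then $\langle z,u\rangle+r_i\|u|L_{i-1}\|=0$ for $u\in C_i$. By (\ref{rel}) we get $r_i=0$, and then $z\in L_i$. Induction gives $(z,\br)=0$.
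\end{proof}

Let $D(\bu)>0$ be the absolute value of the determinant of (\ref{map}).

By a {\em supporting system} we mean a tuple of distinct oriented hyperplanes $(u,\tau_u)$ of $\widehat X$ with three properties: the normals form a configuration $\bu$; the solution $(z,\br)$ of (\ref{map}) has $\br\in\R_+^s$; and no other hyperplane of $\widehat X$ meets $z+E(\bu,\br)$. The hyperplanes of the block $C_0$ then contain $z+E$, and all other hyperplanes of $\widehat X$ miss its relative interior. Thus $z+E$ lies in a unique $k$-face, to which we say that the system {\em belongs}.

\begin{lemma}\label{L2}
Almost surely, to each $F\in X^{(k)}$ there belongs a supporting system. It is unique up to the order within the blocks and the orientations in $C_0$, and its data $z,r_i,L_i$ are those of the iterated inballs of $F$.
\end{lemma}

\begin{proof}
To prove existence, let $z,r_i,L_i,F_i$ be the data of $F$, and put $M_i=L_{i-1}\cap L_i^\perp$ and $j_i=\dim M_i$. Let $C_0$ consist of the hyperplanes of $\widehat X$ containing $F$. Their intersection is $\aff F$. Orient each of the other hyperplanes so that $F\subset H^-(u,\tau)$. By (\ref{Fi}), the polytope $F_i$ is defined in $\aff F$ by the inequalities
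\begin{equation}\label{ineq}
\langle x,u\rangle+h(E_i,u)\le\tau.
\end{equation}
Let $C_i$ consist of those hyperplanes, not in an earlier block, for which equality holds in (\ref{ineq}) on all of $F_i$. Their normals are orthogonal to $L_i$, so the projections of these normals to $L_{i-1}$ lie in $M_i$.

Suppose that these projections do not positively span $M_i$. Then some $y\in M_i\setminus\{o\}$ has $\langle y,u\rangle\le0$ for all normals from $C_i$, and $y$ is orthogonal to the normals of the earlier blocks. At a relatively interior point $x$ of $F_i$, all remaining inequalities (\ref{ineq}) are strict. Since $\widehat X$ is locally finite, $x+\varepsilon y\in F_i$ for small $\varepsilon>0$. This contradicts $y\notin L_i$.

It follows that $L_i$ is the orthogonal complement of the normals from $C_0,\dots,C_i$, that $|C_0|\ge d-k$, and that $|C_i|\ge j_i+1$ for $i\geq 1$. Hence the blocks contain $n\ge d+s$ hyperplanes in total. Each of them satisfies $\tau=\langle z,u\rangle+h(E_s,u)$. Every other hyperplane satisfies the corresponding strict inequality and thus misses $z+E_s$. Now fix $s$, the sizes of the blocks, and the normals. Then the vector of the $n$ numbers $\tau$ lies in the range of a fixed linear map from $\R^{d+s}$ to $\R^n$, which is a null set if $n>d+s$. By (\ref{mecke}), almost surely this case occurs for no face. So $n=d+s$, and we have found a supporting system.

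Conversely, consider a supporting system belonging to $F$, with data $z,r_i,L_i$. Clearly $L_0$ is parallel to $\aff F$. Assume that $r_l,L_l$ agree with the data of $F$ for $l<i$. By (\ref{Fi}),
\begin{equation}\label{incl}
z+\sum_{l\ge i}r_lB(L_{l-1})\subset F_{i-1}.
\end{equation}
If $x+rB(L_{i-1})\subset F_{i-1}$, then $x-z\in L_{i-1}$ and $\langle x-z,u\rangle\le(r_i-r)\|u|L_{i-1}\|$ for $u\in C_i$. By (\ref{rel}), this implies $r\le r_i$, and $x-z\in L_i$ in the case $r=r_i$. Together with (\ref{incl}), this shows that $F_{i-1}$ has inradius $r_i$ and that $\aff F_i=z+L_i$. Thus all data are determined by $F$. The system consists of the hyperplanes meeting $z+E$, and such a hyperplane is in the block $C_i$ for the least $i$ with $u\perp L_i$. For $i\ge1$ its orientation is fixed by $F\subset H^-(u,\tau_u)$.
\end{proof}

\section{A representation of the typical $k$-face}\label{sec4}

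Let $\Pi$ be a Poisson process on $S^{d-1}\times\R_+$ with intensity measure $\varphi(\D v)\,\D\tau$. For a configuration $\bu$ and $E=E(\bu,\br)$, we define
\begin{equation}\label{Z}
Z(\bu,\br)=L_0\cap\bigcap_{u\in C_1\cup\dots\cup C_s}H^-(u,h(E,u))\cap\bigcap_{(v,\tau)\in\Pi}H^-(v,h(E,v)+\tau).
\end{equation}
Already the first $k+s$ halfspaces bound a polytope in $L_0$: by (\ref{rel}), a vector $y\in L_0$ with $\langle y,u\rangle\le0$ for all $u\in\bu$ lies successively in $L_1,\dots,L_s=\{o\}$. On the disjoint union of the sets ${\sf C}_\bj$, we define the measure $\nu$ by
$$\nu(\D\bu)=\frac{D(\bu)\,\varphi^{d+s}(\D\bu)}{\gamma^{(k)}\,2^{d-k}(d-k)!\prod_{i=1}^s(j_i+1)!}\qquad\mbox{on }{\sf C}_\bj.$$

\begin{theorem}\label{T1}
The measure $\nu$ has total mass at most one, and for translation invariant measurable $f\ge0$,
$$\bE f(Z^{(k)})=\int\int_{\R_+^s}e^{-\Phi(E(\bu,\br))}\,\bE f(Z(\bu,\br))\,\D\br\,\nu(\D\bu).$$
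\end{theorem}

\begin{proof}
By Lemma \ref{L2}, the sum in (\ref{typ}) can be written as a sum over supporting systems, in which a face of type $\bj$ is counted $2^{d-k}(d-k)!\prod(j_i+1)!$ times. Apply (\ref{mecke}), and substitute (\ref{map}) for fixed $\bu$. The probability that $\widehat X$ misses $z+E$ is $e^{-\Phi(E)}$. The hyperplanes missing $z+E$ are independent of this event. After translation by $-z$, they are distributed as the hyperplanes $H(v,h(E,v)+\tau)$, $(v,\tau)\in\Pi$. So the face is distributed as $z+Z(\bu,\br)$, and integration over $z\in[0,1]^d$ gives the formula. For $f=1$ the inner integral is $\prod_i\Phi(B(L_{i-1}))^{-1}\ge1$, which bounds the mass of $\nu$.
\end{proof}

The part with $s=1$ is the representation of \cite[Thm.~1]{Sch18}. We say that the type $\bj$ {\em occurs} if $\nu({\sf C}_\bj)>0$.

For $\br\in\R_+^s$, the body $E$ is smooth in $L_0$, and the $k+s$ vectors $u|L_0$, $u\in C_1\cup\dots\cup C_s$, have different directions. Hence a point where one of the corresponding hyperplanes touches $E$ lies on no other hyperplane in (\ref{Z}). Therefore these hyperplanes carry $k+s$ distinct facets of $Z(\bu,\br)$. With positive probability $\Pi$ contributes no further facet. Thus $Z(\bu,\br)$ can be a simplex only if $s=1$, and
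\begin{equation}\label{nk}
n_k-k=\min\{s:\mbox{some type }(j_1,\dots,j_s)\mbox{ occurs}\}.
\end{equation}

\section{Chains of circuits}\label{sec5}

We need some information about the types that occur. A {\em circuit} is a minimal linearly dependent family of vectors, and a {\em circuit modulo} a subspace $N$ is a family whose image in $\R^d/N$ is a circuit. Let $\R^d=R_1\oplus\dots\oplus R_n$ be a direct decomposition into a maximal number of nonzero subspaces whose union contains $\supp\varphi$. It corresponds to the decomposition of the tessellation into irreducible direct factors. Let $p$ be the number of summands $R_i$ for which $\ell+1$ independent random vectors with distribution $\varphi$ form, with positive probability, a circuit in $R_i$.

We shall use a theorem of Seymour (see \cite[Thm.~3.4]{DOO95}): {\em if $C$ is a largest circuit of a finite connected matroid $M$, then each circuit of the contraction $M/C$ has fewer than $|C|$ elements.} For the basic notions on matroids we refer to \cite{Oxl11}.

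\begin{lemma}\label{L3}
$\rm(a)$ For $1\le q\le k$, the number $n_q-q$ is the least $i$ such that $J_i\ge q$ for some occurring type.\\[1mm]
$\rm(b)$ The type $(k)$ occurs if and only if $k\le\ell$. All entries of occurring types are at most $\ell$.\\[1mm]
$\rm(c)$ For $k\ge2$, the type $(k)$ is the only occurring one if and only if $\varphi$ is subspace-free.\\[1mm]
$\rm(d)$ For each unit vector $e$, we have $\nu(\{\bu:e\notin L_1\})>0$.\\[1mm]
$\rm(e)$ For $k\ge\ell$, the largest $b$ such that $j_1=\dots=j_b=\ell$ in some occurring type is $\min\{p,\lfloor k/\ell\rfloor\}$.
\end{lemma}

\begin{proof}
Take an infinite sequence of independent vectors with distribution $\varphi$. Almost surely, each of its tails is a dense subset of $\supp\varphi$, so that infinitely many terms lie outside any proper subspace. Further, a given Borel set of $n$-tuples a.s. contains a tuple of terms with distinct indices if it has positive $\varphi^n$-measure, and a.s. contains no such tuple otherwise. We fix a realization which has these properties for the finitely many Borel sets used below.

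A {\em chain of level $k$ with $i$ circuits} is a sequence $(C_0,C_1,\dots,C_i)$ of disjoint finite families of terms, where $C_0$ consists of $d-k$ linearly independent vectors, and where for $l\geq1$ the family $C_l$ is a circuit modulo $N_{l-1}:=\lin(C_0\cup\dots\cup C_{l-1})$ with $j_l+1\ge2$ elements. Its {\em rank} is $J=j_1+\dots+j_i\le k$, and it is {\em complete} if $J=k$. Configurations are complete chains, and a complete chain becomes a configuration after suitable changes of signs. Since $\varphi$ is even, the occurring types are precisely the types of the complete chains. We have four operations on chains.

(A) If $J<k$, we can append a circuit: choose terms outside $N_i$ until they are dependent modulo $N_i$, and take a minimal dependent subfamily. Hence every chain can be completed.

(B) If $J<k$, we can add to $C_0$ a term outside $N_i$. This lowers the level by one and leaves the circuits unchanged.

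(C) We can move an element of $C_1$ to $C_0$, discarding $C_1$ if only one element is left. This lowers both level and rank by one.

(D) If $k<d$, we can raise the level by one, without changing the number of circuits and without lowering the rank. Remove an element $e$ from $C_0$, and go through $C_1,C_2,\dots$ in turn. As long as $e$ is not in the span $N'$ of the preceding blocks, the linear relation of $C_l$ reads $\sum\lambda_uu\in\mu e+N'$ with a unique $\mu$. If $\mu=0$, then $C_l$ is a circuit modulo $N'$, and $e\notin N'+\lin C_l$. If $\mu\ne0$, then $C_l\cup\{e\}$ is a circuit modulo $N'$. In that case we add $e$ to $C_l$ and leave the later blocks unchanged.

(a) From a chain of level $k$ with $i$ circuits and rank at least $q$, operations (B) and (C) produce a complete chain of level $q$ with at most $i$ circuits. Conversely, (D) turns a complete chain of level $q$ into a chain of level $k$ and rank at least $q$, with the same number of circuits. Now use (A), and (\ref{nk}) with $q$ in place of $k$.

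(b) By (a) with $k=d$, the number $n_q-q$ is nondecreasing in $q$, and the largest circuits among the terms have $\ell+1$ elements. The first fact and (\ref{nk}) give the first assertion. The second assertion follows since a circuit modulo the span of some other terms is contained in a circuit.

(c) If $s\ge2$, then $C_0\cup C_1$ is a dependent family of at most $d$ vectors. Such families form a null set if $\varphi$ is subspace-free. If it is not, let $j<d$ be the least dimension of a subspace of positive measure. This subspace contains a circuit of $j+1$ terms, which is a chain of level $d$ and rank $j$. By (B) and (C) we obtain, for each $k\ge2$, a chain of level $k$ with one circuit and $1\le J<k$. Its completion has $s\ge2$.

(d) Infinitely many terms are not orthogonal to $e$. If $k<d$, put one of them into $C_0$. If $k=d$, choose $C_1$ among them. Then complete the chain.

(e) If $b\le\min\{p,k/\ell\}$, choose circuits of size $\ell+1$ in $b$ different summands $R_i$. They form a chain of level $d$ and rank $b\ell\le k$, to which we apply (B) and (A).

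Conversely, let $j_1=\dots=j_b=\ell$ in a chain of level $k$. Then $b\ell\le k$. Each of $C_1,\dots,C_b$ is contained in a circuit, so by maximality it is itself a circuit, and it lies in one summand. Suppose that $C_l$ and $C_{l'}$, where $l<l'\le b$, lie in the same summand $R_i$. The connected components of the matroid of all terms span subspaces that form a direct decomposition of $\R^d$, and the union of these subspaces contains $\supp\varphi$. By the maximality of $n$, the terms in $R_i$ form a single component. Hence some circuit meets both $C_l$ and $C_{l'}$, and the union of the three circuits is a finite connected matroid, in which $C_l$ is a largest circuit. The family $C_{l'}$ is dependent, and its proper subfamilies are independent modulo $N_{l'-1}\supset\lin C_l$. So it is a circuit modulo $\lin C_l$ with $|C_l|$ elements, contrary to Seymour's theorem. Thus $b\le p$.
\end{proof}

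\section{Limit shapes for general size functionals}\label{sec6}

For a configuration $\bu$, let
$$T(\bu)=L_0\cap\bigcap_{u\in C_1}H^-(u,\|u|L_0\|).$$
This is the sum of $L_1$ and a simplex in $M_1$, and it is circumscribed to $B(L_0)$. For a size functional $\Sigma$, we put
$$\Sigma(T(\bu))=\sup\{\Sigma(K):K\in\K,\ K\subset T(\bu)\}\in[c_\Sigma,\infty].$$
Write $\br=(r_1,\br')$. If $s\ge2$, let $Y=Z(\bu,(0,\br'))$. This is the set of incenters of $Z(\bu,\br)$, and $r_2B(L_1)\subset Y\subset L_1$. If $s=1$, let $Y=T(\bu)$, and omit the integration over $\br'$ in the following definition:
\begin{equation}\label{xi}
\xi_\Sigma=\int\frac1{\Sigma(T(\bu))}\int_{\R_+^{s-1}}e^{-\Phi(E(\bu,(0,\br')))}\,\bP(\sh(Y)\in\cdot)\,\D\br'\,\nu(\D\bu).
\end{equation}
By (\ref{phi}), this is a finite measure on $\cS$. The contribution of $s=1$ is
$$\xi^1_\Sigma=\int_{{\sf C}_{(k)}}\frac{\one\{\sh(T(\bu))\in\cdot\}}{\Sigma(T(\bu))}\,\nu(\D\bu).$$
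It is concentrated on $k$-simplices, whereas $\xi_\Sigma-\xi_\Sigma^1$ is concentrated on polytopes of dimension less than $k$.

\begin{theorem}\label{T2}
Let $\varphi$ be any non-degenerate directional distribution, and let $k\in\{1,\dots,d\}$. For every size functional $\Sigma$,
\begin{equation}\label{first}
a^{-1}\,\bP\big(\sh(Z^{(k)})\in\cdot\,,\ \Sigma(Z^{(k)})<a\big)\to\xi_\Sigma\qquad\mbox{weakly, as }a\to0.
\end{equation}
Under the condition $\Sigma(Z^{(k)})<a$, the following holds as $a\to0$.\\[1mm]
$\rm(a)$ If $k\le\ell$, then the distribution of $\sh(Z^{(k)})$ converges weakly to $\xi_\Sigma/\xi_\Sigma(\cS)$. The probability that $Z^{(k)}$ is a simplex tends to $\xi^1_\Sigma(\cS)/\xi_\Sigma(\cS)>0$. This limit is one if and only if $\Sigma(T(\bu))=\infty$ for $\nu$-almost all $\bu$ with $s\ge2$, and then the shape converges in total variation. This is the case for $\Sigma=V_m^{1/m}$, $m=1,\dots,k$.\\[1mm]
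$\rm(b)$ For $k\ge2$, the probability that $Z^{(k)}$ is a simplex tends to one for every size functional if and only if $\varphi$ is subspace-free.\\[1mm]
$\rm(c)$ If $k>\ell$, there is a size functional for which the distribution of $\sh(Z^{(k)})$ has no weak limit.
\end{theorem}

\begin{proof}
Fix $\bu$, $\br'$ and a realization of $\Pi$, and write $Z=Z(\bu,\br)$. As $r_1\to0$, the right-hand sides of all inequalities in (\ref{Z}), except those from $C_1$, stay above a positive constant. Hence $Z/r_1$ is contained in $T(\bu)$ and eventually contains any given compact subset of $T(\bu)$. This gives
$$\Sigma(Z)/r_1\to\Sigma(T(\bu)).$$
If $s=1$, then $Z=r_1T(\bu)$ for small $r_1$. If $s\ge2$, then $Z$ decreases to $Y$. In both cases, $\sh(Z)\to\sh(Y)$.

Let $f$ be continuous on $\cS$, with $0\le f\le1$. Theorem \ref{T1} and the substitution $r_1=at$ give
\begin{align*}
&a^{-1}\bE\big[f(\sh(Z^{(k)}))\one\{\Sigma(Z^{(k)})<a\}\big]\\
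&\qquad=\int\int_{\R_+^{s-1}}\int_0^\infty e^{-\Phi(E)}\,\bE\big[f(\sh(Z))\one\{t\,\Sigma(Z)/r_1<1\}\big]\,\D t\,\D\br'\,\nu(\D\bu).
\end{align*}
Since $Z\supset r_1B(L_0)$, the integrand is at most $\one\{t<1/c_\Sigma\}e^{-2c_0(r_2+\dots+r_s)}$. Dominated convergence yields (\ref{first}), and it does so separately for the parts $s=1$ and $s\ge2$. In the first part, $\sh(Z)$ is eventually equal to $\sh(T(\bu))$, so this part converges uniformly over all measurable $f$ with $0\le f\le1$. In the second part, $Z$ is never a simplex.

(a) By Lemma \ref{L3}(b) we have $\xi^1_\Sigma\ne0$, and the assertions follow from what was just shown. If $s\ge2$, then $T(\bu)$ contains the sum of $B(L_0)$ and a line, so that $V_m(T(\bu))=\infty$ for $m=1,\dots,k$.

(b) If $\varphi$ is subspace-free, then $\xi_\Sigma=\xi^1_\Sigma\neq0$ by Lemma \ref{L3}(c). Otherwise some type with $s\ge2$ occurs. For $\Sigma=\inr$ we have $\Sigma(T(\bu))=1$ for all $\bu$, so the conditional probability that $Z^{(k)}$ is not a simplex has a positive limit.

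(c) Let $v$ be a unit vector, and let $w(K,v)$ be the width of $K$ in direction $v$. We define
$$x(K)=\log\frac{\diam K}{\inr K},\qquad y(K)=\log\Big(1+\frac{w(K,v)}{\diam K}\Big),\qquad\eta(x)=\frac{1+\sin\log(1+x)}{10},$$
and
$$\Sigma(K)=(\inr K)^{2/3}(\diam K)^{1/3}\,e^{\eta(x(K))\,y(K)},$$
with $\Sigma(K)=0$ if $\inr K=0$. The exponential factor is bounded, so $\Sigma$ is continuous. Of the other properties of a size functional, only monotonicity needs a proof. Let $b_1,b_2,b_3$ be the logarithms of the increasing functionals $\inr$, $\diam$ and $\diam+\,w(\cdot,v)$. They lie in the convex region $b_1\le b_2\le b_3\le b_2+1$, and
$$\log\Sigma=\tfrac23b_1+\tfrac13b_2+\eta(b_2-b_1)(b_3-b_2).$$
Since $0\le\eta\le\frac15$ and $|\eta'|\le\frac1{10}$, the three partial derivatives in this region are at least $\frac23-\frac1{10}$, $\frac13-\frac1{10}-\frac15$ and $0$, respectively. So $\Sigma$ is increasing.

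Since $k>\ell$, we have $s\ge2$ almost everywhere. For $\theta\in\{0,\frac15\}$, let $a\to0$ along a sequence with $\eta(\frac32\log\frac1a)=\theta$, and substitute $r_1=a^{3/2}t$ in Theorem \ref{T1}. As $\inr Z=r_1$, the condition $\Sigma(Z)<a$ becomes
$$t<(\diam Z)^{-1/2}\exp\big(-\tfrac32\eta(x(Z))\,y(Z)\big).$$
It implies $t<r_2^{-1/2}$, which provides an integrable majorant. For fixed $\bu,\br',t,\Pi$, we have $Z\to Y$ and $x(Z)=\frac32\log\frac1a+O(1)$. Since $\eta'(x)\to0$ as $x\to\infty$, it follows that $\eta(x(Z))\to\theta$. Hence, along the sequence,
$$a^{-3/2}\,\bP\big(\sh(Z^{(k)})\in\cdot\,,\ \Sigma(Z^{(k)})<a\big)\to e^{-3\theta y/2}\mu\qquad\mbox{weakly},$$
where
$$\mu=\int\int_{\R_+^{s-1}}e^{-\Phi(E(\bu,(0,\br')))}\,\bE\big[(\diam Y)^{-1/2}\one\{\sh(Y)\in\cdot\}\big]\,\D\br'\,\nu(\D\bu)$$
is finite, nonzero and independent of $v$. After normalization, the two limits coincide only if $y$ is constant $\mu$-almost everywhere. Suppose that this holds for all $v$ in a countable dense subset of $S^{d-1}$. Then $w(Y,\cdot)/\diam Y$ is almost everywhere one and the same function. Its zero set is $L_1^\perp\cap S^{d-1}$, so $L_1$ is $\nu$-almost everywhere a fixed nonzero subspace. This contradicts Lemma \ref{L3}(d). For some $v$, the two limits are therefore different.
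\end{proof}

For subspace-free $\varphi$, part (a) is \cite[Thm.~2]{Sch18}. Note also that $\ell=1$ holds only if $\varphi$ is concentrated on $d$ pairs of antipodal points. In every other Poisson hyperplane tessellation, the $2$-faces of small area are asymptotically triangles.

\section{Limit shapes for regular size functionals}\label{sec7}

By Theorem \ref{T2}(c), a limit theorem for $k>\ell$ needs an assumption on $\Sigma$. We assume that $\Sigma$ behaves like a product of powers when a body is flattened. For $t\in[0,1]^{k-1}$, let
$$\Delta_t=\diag(t_1t_2\cdots t_{k-1},\ t_2\cdots t_{k-1},\ \dots,\ t_{k-1},\ 1).$$

\begin{definition}
A size functional $\Sigma$ is {\em regular}, with exponents $0\le W_1\le\dots\le W_k=1$, if
$$\Sigma(\iota\Delta_tQ)=G_\Sigma(\iota,t,Q)\prod_{q=1}^{k-1}t_q^{W_q}\qquad\mbox{for }t\in(0,1]^{k-1},$$
where $G_\Sigma$ is a positive continuous function of the linear isometry $\iota:\R^k\to\R^d$, the point $t\in[0,1]^{k-1}$ and the $k$-dimensional convex body $Q\subset\R^k$.
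\end{definition}

A size functional that is positive on segments, such as the diameter, is regular with $W_1=\dots=W_{k-1}=0$. The inradius is regular with all $W_q=1$; here $G_\Sigma$ is the largest $\lambda$ for which $Q$ contains a translate of $\lambda\diag(1,t_1,t_1t_2,\dots)B(\R^k)$. Weighted geometric means of regular functionals are regular.

\begin{lemma}\label{L4}
For $1\le m\le k$, the functional $V_m^{1/m}$ is regular with $W_q=(q-k+m)_+/m$.
\end{lemma}

\begin{proof}
For a simple $m$-vector $\omega\neq0$ representing the subspace $N\subset\R^k$, let $\pi_Q(\omega)=\|\omega\|V_m(Q|N)$, and let $\pi_Q(0)=0$. This is continuous in $(Q,\omega)$. If $\omega=e_1\wedge\dots\wedge e_m$, it is the volume of the image of $Q$ under $x\mapsto(\langle x,e_i\rangle)_{i\le m}$. Hence Kubota's formula gives
$$V_m(\iota\Delta_tQ)=c_{k,m}\int\pi_Q\big(({\textstyle\bigwedge^m}\Delta_t)\omega\big)\,\D\omega,$$
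with the invariant probability measure on the simple unit $m$-vectors. The map $\bigwedge^m\Delta_t$ is diagonal, and its largest entry is $\prod_qt_q^{(q-k+m)_+}$. After division by this entry, all entries are monomials in $t$ with nonnegative exponents, and one of them is $1$. So the normalized integral is continuous and positive for $t\in[0,1]^{k-1}$.
\end{proof}

The next lemma is of a kind familiar from the asymptotics of Laplace integrals with monomial phase (compare \cite{AGV88}). We need it with a uniform bound and without smoothness.

\begin{lemma}\label{L5}
Let $\alpha>0$ and $w_1,\dots,w_s\ge0$ satisfy $\alpha w_i\le i$. Put $I=\{i:\alpha w_i=i\}$ and $b=|I|$. For measurable functions $G\ge c>0$ and $g$ on $(0,1)^s$ with $|g|\le1$, let
$$\Lambda(a)=\int_{(0,1)^s}\one\Big\{G(t)\prod_it_i^{w_i}<a\Big\}\,g(t)\prod_it_i^{i-1}\,\D t.$$
Then $|\Lambda(a)|\le Ca^\alpha(\log\frac1a)^{(b-1)_+}$ for $a\le\frac12$, where $C$ depends only on $c,\alpha,w_1,\dots,w_s$. If $b=0$, then $\Lambda(a)=o(a^\alpha)$. If $b\ge1$, and if for almost all $t'=(t_i)_{i\notin I}$ the functions $G,g$ have finite limits $G_0(t'),g_0(t')$ as $(t_i)_{i\in I}\to0$, then
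$$\lim_{a\to0}\frac{\Lambda(a)}{a^\alpha(\log\frac1a)^{b-1}}=\frac{\alpha^{b-1}}{(b-1)!\prod_{i\in I}i}\int g_0\,G_0^{-\alpha}\prod_{i\notin I}t_i^{i-1-\alpha w_i}\,\D t'.$$
\end{lemma}

\begin{proof}
The function $\psi(t')=\prod_{i\notin I}t_i^{-\alpha w_i}\ge1$ is integrable with respect to $\prod_{i\notin I}t_i^{i-1}\D t'$. For $i\in I$ substitute $x_i=t_i^i$, so that $t_i^{i-1}\D t_i=\D x_i/i$. The condition in the integral becomes
$$\prod_{i\in I}x_i<a^\alpha G^{-\alpha}\psi(t').$$
If $b=0$, its indicator, divided by $a^\alpha$, is at most $c^{-\alpha}\psi$ and tends to zero pointwise. This settles that case.

For $b\ge1$ and $\varepsilon\le1$, the set $\{x\in(0,1)^b:\prod x_i<\varepsilon\}$ has volume
$$v_b(\varepsilon)=\varepsilon\sum_{n=0}^{b-1}\frac{(\log\frac1\varepsilon)^n}{n!},$$
and for $\varepsilon>1$ its volume is less than $\varepsilon$. Taking $\varepsilon=(a/c)^\alpha\psi(t')$, we see that the integral over $x$ is bounded by $Ca^\alpha(\log\frac1a)^{b-1}\psi(t')$. This proves the estimate and allows us to take the limit for fixed $t'$. Given $\delta>0$, the part of the above set where some $x_i\ge\delta$ has volume at most $b\,v_{b-1}(\varepsilon/\delta)=o(v_b(\varepsilon))$ if $b\ge2$, and it is eventually empty if $b=1$. On the remaining part, $G$ and $g$ are arbitrarily close to $G_0$ and $g_0$ if $\delta$ is small. Hence the integral over $x$, divided by $a^\alpha(\log\frac1a)^{b-1}$, tends to $g_0G_0^{-\alpha}\psi\,\alpha^{b-1}/(b-1)!$.
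\end{proof}

Let $\Sigma$ be regular. We introduce coordinates in which the polytopes $Z(\bu,\br)$ can be followed into all their degenerations. Fix $\bu\in{\sf C}_\bj$ and a realization of $\Pi$. Put
$$\rho_0=0,\qquad\rho_i=r_1+\dots+r_i,\qquad\rho_{s+1}=1+\rho_s,\qquad t_i=\rho_i/\rho_{i+1}\qquad(1\le i\le s).$$
Then $\br\mapsto t$ maps $\R_+^s$ bijectively onto $(0,1)^s$, we have $\rho_i=t_i\cdots t_s/(1-t_s)$, and
\begin{equation}\label{jac}
e^{-\Phi(E)}\,\D\br=g(t)\prod_{i=1}^st_i^{i-1}\,\D t,\qquad g(t):=(1+\rho_s)^{s+1}e^{-\Phi(E)}.
\end{equation}
The function $g$ is positive and continuous on $[0,1)^s$. Since $\Phi(E)\ge2c_0\rho_s$, it is bounded, uniformly in $\bu$.

Let $A_t$ be the linear map of $L_0$ that multiplies $M_i$ by $\rho_i$, and let $Q(t)=A_t^{-1}Z(\bu,\br)$. This polytope is defined in $L_0$ by
\begin{align}
\sum_{l\le i}\frac{\rho_l}{\rho_i}\langle x|M_l,u\rangle&\le\sum_{l\le i}\frac{\rho_l-\rho_{l-1}}{\rho_i}\|u|L_{l-1}\|&&(u\in C_i,\ 1\le i\le s),\label{Q1}\\
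\langle A_tx,v\rangle&\le h(E,v)+\tau&&((v,\tau)\in\Pi).\label{Q2}
\end{align}
Since $\rho_l/\rho_i=t_l\cdots t_{i-1}$, all coefficients extend continuously to $t\in[0,1)^s$, and we define $Q(t)$ there by the same inequalities. The right-hand sides remain positive; in (\ref{Q1}) they lie between $\|u|L_{i-1}\|$ and $1$. Because the projections of $C_i$ positively span $M_i$, the inequalities (\ref{Q1}) successively bound $x|M_1,\dots,x|M_s$. Thus they imply $\|x\|\le c(\bu)$, uniformly in $t$. In (\ref{Q2}), therefore, only the finitely many points with $\tau\le c(\bu)\rho_s$ matter. It follows that the gauge function of $Q(t)$, and hence $Q(t)$ itself, depends continuously on $t\in[0,1)^s$. Moreover, $Q(t)\supset k^{-1}B(L_0)$, because $\rho_iB(M_i)\subset E$ for all $i$.

We express size, shape and facet number in these coordinates. First, use an orthonormal basis of $L_0$ adapted to $M_1,\dots,M_s$. Then $A_t/\rho_s=\Delta_{\tilde t}$, where $\tilde t_{J_i}=t_i$ for $i<s$ and all other coordinates of $\tilde t$ are $1$. Regularity gives
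\begin{equation}\label{G}
\Sigma(Z(\bu,\br))=G(t)\prod_{i=1}^st_i^{W_{J_i}},
\end{equation}
where $G$ is continuous on $[0,1)^s$. By monotonicity, $G$ is at least the minimum of $G_\Sigma(\cdot,\cdot,k^{-1}B(\R^k))$, which is a positive constant independent of $\bu$ and $\Pi$.

Second, $A_t/\rho_s$ extends continuously to $[0,1)^s$ and is the identity on $M_s$. Hence
$$S(t):=\sh\big((A_t/\rho_s)Q(t)\big)$$
is a continuous extension of $\sh(Z(\bu,\br))$ to $[0,1)^s$.

Third, let $Q_{v,\tau}(t)$ be defined like $Q(t)$, with the inequality of $(v,\tau)$ omitted, and put
$$N(t)=k+s+\#\{(v,\tau)\in\Pi:h(E,v)+\tau<h(A_tQ_{v,\tau}(t),v)\}.$$
For fixed $t\in[0,1)^s$, the Mecke formula for $\Pi$ shows that a.s. no point of $\Pi$ gives equality in this condition. Then this remains so in a neighborhood of $t$, and $N$ is constant there. At the points of this neighborhood in $(0,1)^s$, each inequality (\ref{Q2}) is either irredundant or strict on the whole polytope, so $N$ is the number of facets of $Z(\bu,\br)$.

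Finally, we define
\begin{equation}\label{alpha}
\alpha=\min_{q\le k,\ W_q>0}\frac{n_q-q}{W_q},\qquad I(\bj)=\{i:\alpha W_{J_i}=i\},\qquad\beta=\max_{\bj\ {\rm occurs}}|I(\bj)|,
\end{equation}
and a measure $\zeta_\Sigma$ on $\cS\times\N$ by
\begin{align*}
\zeta_\Sigma=\sum_{\bj}\frac{\alpha^{\beta-1}}{(\beta-1)!\prod_{i\in I(\bj)}i}\int_{{\sf C}_\bj}\int_{(0,1)^{s-\beta}}&\bE\big[\one\{(S(t),N(t))\in\cdot\}\,G(t)^{-\alpha}\big]\\
&\times g(t)\prod_{i\notin I(\bj)}t_i^{i-1-\alpha W_{J_i}}\,\D t'\,\nu(\D\bu).
\end{align*}
The sum extends over the occurring types with $|I(\bj)|=\beta$. In the integrand, $t_i=0$ for $i\in I(\bj)$, and $t'$ comprises the other coordinates.

\begin{theorem}\label{T3}
Let $\varphi$ be any non-degenerate directional distribution, let $k\in\{1,\dots,d\}$, and let $\Sigma$ be a regular size functional. Then $\beta\ge1$, the number $C=\zeta_\Sigma(\cS\times\N)$ is positive and finite, and
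$$\bP\big(\Sigma(Z^{(k)})<a\big)\sim C\,a^\alpha\Big(\log\frac1a\Big)^{\beta-1}\qquad\mbox{as }a\to0.$$
The distribution of $(\sh(Z^{(k)}),f_{k-1}(Z^{(k)}))$, given $\Sigma(Z^{(k)})<a$, converges weakly to $\zeta_\Sigma/C$.

If the minimum in $(\ref{alpha})$ is attained only at $q=k$, then the limit is concentrated on $k$-polytopes with $n_k$ facets, and the convergence holds on every Borel set. If $\beta\ge2$, the limit shape has dimension less than $k$ almost surely.
\end{theorem}

\begin{proof}
By Lemma \ref{L3}(a), each occurring type satisfies $i\ge n_{J_i}-J_i\ge\alpha W_{J_i}$ for all $i$. If $q$ attains the minimum in (\ref{alpha}), the same lemma gives an occurring type with $J_i\ge q$ for $i=n_q-q$. Then $i=\alpha W_q\le\alpha W_{J_i}\le i$. So $\beta\ge1$.

Let $f$ be bounded and continuous on $\cS\times\N$. By Theorem \ref{T1}, (\ref{jac}) and (\ref{G}),
$$\bE\big[f(\sh(Z^{(k)}),f_{k-1}(Z^{(k)}))\one\{\Sigma(Z^{(k)})<a\}\big]=\int\bE\Lambda_{\bu,\Pi}(a)\,\nu(\D\bu).$$
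Here $\Lambda_{\bu,\Pi}$ is the integral of Lemma \ref{L5} with $w_i=W_{J_i}$, and with $g$ replaced by the uniformly bounded function $g(t)f(\sh(Z(\bu,\br)),f_{k-1}(Z(\bu,\br)))$. Hence $\Lambda_{\bu,\Pi}(a)/(a^\alpha(\log\frac1a)^{\beta-1})$ is bounded, uniformly in $\bu$, $\Pi$ and $a\le\frac12$. It tends to zero if $|I(\bj)|<\beta$. If $|I(\bj)|=\beta$, the continuity properties of $G,g,S,N$ and Fubini's theorem show that the limits required in Lemma \ref{L5} exist for almost all $(\Pi,t')$. Since $\nu$ is finite, bounded convergence shows that the expectation above, divided by $a^\alpha(\log\frac1a)^{\beta-1}$, has the finite limit $\int f\,\D\zeta_\Sigma$. For $f=1$ this limit is positive, because the integrand defining $\zeta_\Sigma$ is positive. This proves the asymptotic relation and the weak convergence.

If $i\in I(\bj)$ for an occurring type, then $q=J_i$ attains the minimum in (\ref{alpha}). So if $k$ is the only minimizer, the contributing types have $I(\bj)=\{s\}$ and $s=n_k-k$. For fixed $t'$ and small $t_s$, the inequalities (\ref{Q2}) are redundant, and (\ref{Q1}) does not involve $t_s$. Then $S(t)$ is a fixed $k$-polytope with $n_k$ facets, and the argument above applies to all bounded measurable $f$. If $\beta\ge2$, each contributing type has some $i<s$ in $I(\bj)$, and $A_t/\rho_s$ is singular for $t_i=0$.
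\end{proof}

For $k=d$ and $W_1=\dots=W_{d-1}=0$, we get $\alpha=n_d-d$ and recover the limit theorem in \cite[Thm.~3.1]{Bon18}. For the intrinsic volumes the result reads as follows.

\begin{corollary}
For every non-degenerate $\varphi$ and $1\le m\le k\le d$, the shape and the number of facets of $Z^{(k)}$, given $V_m(Z^{(k)})<a$, have a joint limit distribution as $a\to0$, and
$$\bP\big(V_m(Z^{(k)})<a\big)\sim C\,a^\kappa\Big(\log\frac1a\Big)^{\beta-1},\qquad\kappa=\min_{k-m<q\le k}\frac{n_q-q}{q-k+m},$$
with $0<C<\infty$ and with $\beta$ given by $(\ref{alpha})$. For $m=k$ we have
$$(\kappa,\beta)=\begin{cases}(1/k,\ 1)&\mbox{if }k\le\ell,\\ (1/\ell,\ \min\{p,\lfloor k/\ell\rfloor\})&\mbox{if }k>\ell.\end{cases}$$
In particular, $\bP(V_d(Z^{(d)})<a)\sim C\,a^{1/\ell}(\log\frac1a)^{p-1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T3} and Lemma \ref{L4}, with $a^{1/m}$ in place of $a$. For $m=k$, the exponent $\kappa$ is the minimum of $i/J_i$ over all occurring types and all $i$, and $I(\bj)=\{i:i/J_i=\kappa\}$. If $k\le\ell$, this minimum is $1/k$, and it is attained only for $i=1$. If $k>\ell$, then $i/J_i\ge1/\ell$ by Lemma \ref{L3}(b), with equality precisely if $j_1=\dots=j_i=\ell$. Now use Lemma \ref{L3}(e), and note that $p\ell\le d$.
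\end{proof}

For example, if $\varphi$ is concentrated on $d$ pairs of antipodal points, then $n_q=2q$, $\ell=1$ and $p=d$. The probability of $V_m(Z^{(k)})<a$ has the order $a^{k/m}$ for $m<k$, and $a(\log\frac1a)^{k-1}$ for $m=k$.

As a second example, let $k=d=5$, and let $\varphi$ be the mean of the uniform distributions on the unit spheres of the summands of $\R^3\oplus\R^2$. The occurring types are $(3,2)$ and $(2,3)$, so $n_5=7$. For the volume only the first type contributes, with $I=\{1\}$. The limit shape is therefore a polygon. Since $t_2>0$, the inequalities (\ref{Q2}) are not all redundant with positive probability. Thus the probability that a cell of small volume has more than $n_5$ facets has a positive limit. So the answer to question (Q1) of \cite{Bon18} can be negative for the volume, even if $\varphi$ has no atoms.

\section{The speed of convergence}\label{sec8}

In the absolutely continuous setting, Bonnet \cite[Section 4.2]{Bon18} obtained an upper bound of order $a\log\frac1a$ for the probability that a cell of size less than $a$ is not a simplex. He conjectured that this order is attained for the inradius \cite[Example 2]{Bon18}. The corresponding lower bound holds without any assumption, and for faces as well.

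\begin{theorem}\label{T4}
For every non-degenerate $\varphi$ and $k\in\{2,\dots,d\}$, there is $c>0$ such that, for all sufficiently small $a$,
$$\bP\big(f_{k-1}(Z^{(k)})>k+1\mid\inr Z^{(k)}<a\big)\ge c\,a\log\frac1a.$$
\end{theorem}

\begin{proof}
If $\varphi$ is not subspace-free, the left side has a positive limit, by the proof of Theorem \ref{T2}(b). Let $\varphi$ be subspace-free, so that $s=1$. Theorem \ref{T1} gives $\bP(\inr Z^{(k)}<a)\le a$. The polytope $Z(\bu,r)$ has more than $k+1$ facets whenever it differs from $rT(\bu)$, and this has probability $1-\exp(-r[\Phi(T(\bu))-\Phi(B(L_0))])$. Integrating over $a/2<r<a\le1$, we see that the conditional probability is at least a constant multiple of
$$\int\min\{1,a(\Phi(T(\bu))-1)_+\}\,\nu(\D\bu)=a\int_0^{1/a}\nu\big(\Phi(T(\bu))>1+x\big)\,\D x.$$
It suffices, therefore, to find $c_1,c_2>0$ with
\begin{equation}\label{tail}
\nu\big(\Phi(T(\bu))\ge c_1n\big)\ge c_2/n\qquad\mbox{for all }n\in\N.
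\end{equation}

Write $\bu=(C_0,u_0,\dots,u_k)$ and $v_i=u_i|L_0$. Let $\delta_i=|\det(v_l)_{l\ne i}|$, computed in $L_0$, and let $\nabla$ be the volume of the parallelepiped spanned by $C_0$ (with $\nabla=1$ if $k=d$). For a configuration, relation (\ref{rel}) reads $\sum\delta_iv_i=o$, and $D(\bu)=\nabla\sum\delta_i\|v_i\|$. The vertex $x$ of $T(\bu)$ with $\langle x,v_i\rangle=\|v_i\|$ for $i\ge1$ satisfies
$$\delta_0\|x\|\ge\delta_0|\langle x,v_0\rangle|=\sum_{i\ge1}\delta_i\|v_i\|\ge\delta_k\|v_k\|\ge\delta_k\delta_{k-1}.$$
Hence, for $\varepsilon>0$, each configuration in the set
$$\Omega_n=\{\bu\in(S^{d-1})^{d+1}:\ \nabla,\delta_{k-1},\delta_k\ge\varepsilon,\ \ \delta_0\le\pi/n\}$$
has $D(\bu)\ge\varepsilon^3$ and $\Phi(T(\bu))\ge c_0\varepsilon^2n/\pi$. The set $\Omega_n$ is invariant under changes of signs, and almost every tuple becomes a configuration after such a change. So (\ref{tail}) follows if $\varphi^{d+1}(\Omega_n)\ge c_3/n$ for some $\varepsilon,c_3>0$.

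Given $C_0,u_0,\dots,u_{k-2}$, let $A=\{u\in S^{d-1}:|\det(v_0,\dots,v_{k-2},u|L_0)|\ge\varepsilon\}$. If $\varepsilon$ is small, then $\nabla\ge\varepsilon$ and $\varphi(A)\ge\varepsilon$ on a set of positive measure of such data. Divide the set of lines through $o$ in the plane $L_0\cap\{v_1,\dots,v_{k-2}\}^\perp$ into $n$ sectors of angle $\pi/n$. Projection to this plane induces a partition of $A$ into sets $A_1,\dots,A_n$. If $u_{k-1}$ and $u_k$ belong to the same set, then $\delta_0\le\pi/n$, and $\bu\in\Omega_n$. By the Cauchy--Schwarz inequality, these pairs have $\varphi^2$-measure $\sum_i\varphi(A_i)^2\ge\varepsilon^2/n$. This completes the proof.
\end{proof}

\end{document}
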